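\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Seq}{\textup{\textsc{Seq}}}
\newcommand{\Cyc}{\textup{\textsc{Cyc}}}
\newcommand{\Set}{\textup{\textsc{Set}}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vt}{\vartheta}
\newcommand{\Rexp}{\mathbb R_{\exp}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\sct}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{notation}{Notation}

\title{Effective Asymptotics of All Labeled Combinatorial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

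\begin{document}
\maketitle

\begin{abstract}
The symbolic method specifies labeled structures by recursive systems built from unions, products, sequences, cycles and sets. Pivoteau and Salvy showed that, under Schanuel's conjecture, the asymptotics of such a system can be computed when its dominant singularities are algebraic-logarithmic. We remove the restriction on the singularities. For every system there is a computable modulus such that, in each residue class, the coefficients are eventually zero, or have a complete algebraic-logarithmic expansion with a positive leading term, or have a complete saddle-point expansion. The exponential growth in each class is computable unconditionally. The expansions are computable if the theory of the real exponential field is decidable, which follows from Schanuel's conjecture. When sets and cycles may be required to have at least two components, this decidability is also necessary.
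\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

The book of Flajolet and Sedgewick~\cite{FS} suggests that the asymptotic enumeration of a labeled class should follow mechanically from its specification. Flajolet, Salvy and Zimmermann~\cite{FSZ} began to turn this idea into algorithms, and Pivoteau and Salvy~\cite{PS} recently treated recursive systems. Their main result~\cite[Thm.~9.2]{PS} computes expansions of the coefficients of a constructible generating function $F=\sum f_nz^n$ under two hypotheses: the dominant singularities of $F$ are algebraic-logarithmic, and an oracle for certain real constants is available, as it is if Schanuel's conjecture holds. This article removes the first hypothesis and determines what is needed in place of the second. We describe the obstacles and the results in turn.

\paragraph{Residue Classes}
The contributions of several dominant singularities may cancel. For $1/(1-z^2)+z\exp(z^2)$ they only show that $f_n=O(n^{-K})$ for odd $n$ and every $K$. We therefore study the \emph{sections}
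\[F\sct j=\sum_{n\equiv j\ (\mathrm{mod}\ q)}f_nz^n\]
separately, each at its own radius of convergence. For positive polynomial systems, Banderier and Drmota~\cite{BD} obtained asymptotics in residue classes. Exponentials add a difficulty: their sections involve trigonometric functions. Sections~\ref{sec:systems}--\ref{sec:classes} produce a modulus $q$ for which each nonpolynomial section is equivalent, on the real axis, to a positive multiple of a constructible series.

\paragraph{Superpolynomial Growth}
The theorem of~\cite{PS} leaves out the entire functions and the functions of superpolynomial growth at their singularity. These range from $\exp(\ln^2(1-z))$ to towers of exponentials, and the conclusion of~\cite{PS} raises the problem of completing the classification. Hayman's admissibility~\cite{Hayman} gives a first-order estimate for many of them, and narrower classes have complete expansions~\cite{HS,OR}. B\'aez-Duarte~\cite{Baez} replaced Hayman's pointwise conditions by an integral one; see also~\cite{CFFM}. Robles and Zeindler~\cite{RZ} found the first-order behavior for $\exp(\ln^k\frac1{1-z})$ and related functions with a single dominant singularity. None of these results covers all constructible functions, for which Hayman's formula can be false (Example~\ref{ex:periodic}). Section~\ref{sec:fast} shows that it holds to all orders for every section of superpolynomial growth. Hardy fields have been used to manipulate saddle points~\cite{SS}. Here they also supply the estimates that justify the method, through Wilkie's theorem~\cite{Wilkie} on the real exponential field $\Rexp$.

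\paragraph{Asymptotic Expansion of the Coefficients}
Our main result is Theorem~\ref{thm:main}. For \emph{every} constructible $F$, each section $G$ modulo $q$ is a polynomial, or its coefficients satisfy one of
\[f_n\sim c\,\rho^{-n}n^\alpha\ln^kn\quad(c>0),\qquad\qquad
f_n\sim\frac{q\,G(r)}{r^n\sqrt{2\pi\kappa_2(r)}}\quad(\kappa_1(r)=n),\]
where $\kappa_h=(r\frac d{dr})^h\ln G$. Both estimates extend to complete expansions, which can be computed with an oracle for the first-order theory of $\Rexp$. This oracle is broader than the one formulated in~\cite{PS}, but it is available under the same hypothesis, Schanuel's conjecture, by a theorem of Macintyre and Wilkie~\cite{MW}. Lower bounds on the cardinality of sets and cycles are allowed throughout. As a consequence, the ratio of two constructible counting sequences has a limit in each residue class where it is defined (Corollary~\ref{cor:ratio}).

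\paragraph{The Role of Schanuel's Conjecture}
In~\cite[Thm.~3.14]{PS} the conjecture is already assumed for the computation of the radius of convergence. We show that no hypothesis is needed for that step. The exponent $\alpha$ is different. If sets and cycles with at least two components are allowed, then distinguishing $\alpha=0$ from $\alpha=1$ is possible if and only if the theory of $\Rexp$ is decidable (Theorem~\ref{thm:hard}).

\section{Constructive Systems and their Blocks}\label{sec:systems}

\subsection{Constructive Systems}

The \emph{constructions} are the series
\[\Seq(u)=\sum_{i\ge0}u^i,\qquad \Cyc_{\ge m}(u)=\sum_{i\ge m}\frac{u^i}i\quad(m\ge1),\qquad \Set_{\ge m}(u)=\sum_{i\ge m}\frac{u^i}{i!}\quad(m\ge0).\]

\begin{definition}\label{def:system}
Consider a finite system $\bs Y=\bs H(z,\bs Y)$ in which each right-hand side is a positive rational number, $z$, $Y_j+Y_k$, $Y_jY_k$, or $\Phi(Y_j)$ for a construction $\Phi$. It is \emph{constructive} if the following hold. Iterating $\bs H$ from $\bs0$ applies constructions only to series without constant term; each coefficient eventually stabilizes; the limit $\bs Y(z)$ has no zero coordinate; and $\partial\bs H/\partial\bs Y$ is nilpotent at $(0,\bs Y(0))$. The coordinates of $\bs Y(z)$ are called \emph{constructible}.
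\end{definition}

Compound right-hand sides are reduced to this form by adding variables. The systems of~\cite{PS} are those whose only constant is $1$ and whose constructions are $\Seq$, $\Cyc=\Cyc_{\ge1}$ and $\Set=\Set_{\ge0}$; nilpotence is then automatic~\cite[\S2.5]{PS}. Constructible series have nonnegative rational coefficients. Their radius of convergence, or \emph{radius} for short, is positive by the implicit function theorem.

\begin{notation}
We put $\vt=z\,d/dz$. The support and valuation of a series $A$ are $\Supp A$ and $\val A$. We write $A\succeq B$ for coefficientwise inequality, and $A\unrhd B$ if $A\succeq cz^pB$ for some $c>0$ and $p\in\mathbb N$. In inequalities, $c$ and $C$ are positive constants that may change from one occurrence to the next. The relation $f\asymp g$ means $f=O(g)$ and $g=O(f)$.
\end{notation}

\subsection{Decomposition into Blocks}

We take the strongly connected components of the dependency graph in order, each after those on which it depends. The earlier variables that occur in a component are its \emph{inputs}. A recursive component is \emph{linear} if it is affine in its own variables.

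Linear components can be eliminated, as in Kleene's theorem. Write one as $\bs Y=\bs A+\bs B\bs Y$. The nonnegative matrix $\bs B(0)$ is nilpotent, so its graph is acyclic and $B_{11}(0)=0$. Substitute
\[Y_1=\Seq(B_{11})\Bigl(A_1+\sum_{k>1}B_{1k}Y_k\Bigr)\]
in the other equations, omitting the first factor if $B_{11}=0$. The graph of the new matrix at $z=0$ is still acyclic, so the step can be repeated. From now on all recursive components are nonlinear.

\begin{definition}
The \emph{blocks} of the system are $z$, the series $\Phi(U)$ defined by nonrecursive equations, and the coordinates of the nonlinear components. A \emph{monomial} is a product of blocks with a positive rational coefficient. An \emph{expression} is a finite sum of monomials.
\end{definition}

Expanding sums and products writes every coordinate as an expression. The argument or the inputs of a block are expressions in earlier blocks. If a block $B$ occurs in an expression $A$, then $A\unrhd B$. Hence the radius of an expression is the least radius of its blocks.

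\begin{proposition}\label{prop:nonlinear}
Let $\bs Y=\bs H(\bs U,\bs Y)$ be a nonlinear component with inputs $\bs U$, and let $\bs J(z)=\partial\bs H/\partial\bs Y(\bs U(z),\bs Y(z))$. Let $\Sigma_i$ be the support of the $i$th diagonal entry of $(\Id-\bs J)^{-1}$, and $d_i=\gcd\Sigma_i$.
\begin{enumerate}
\item We have $Y_i\unrhd Y_i^2$. The $Y_i$ have a common finite radius $\rho$, both $\bs Y$ and $\bs U$ converge at $\rho$, and $\bs H$ is analytic at $(\bs U(\sigma),\bs Y(\sigma))$ for $|\sigma|\le\rho$.
\item The set $\Sigma_i$ is closed under addition, $d_i\ge1$, and $\Supp Y_i\subset\val Y_i+d_i\mathbb Z$. For $k\in\Sigma_i$ there is $c>0$ with $\vt Y_i\succeq cz^k\vt Y_i$.
\item If $|\sigma|\le\rho$ and $\Id-\bs J(\sigma)$ is singular, then $\sigma^{d_i}=\rho^{d_i}$ for all $i$. For $0<r<\rho$ the spectral radius of $\bs J(r)$ is less than $1$.
\item If some $\vt Y_i(\rho)$ is finite, then $\vt\bs U(\rho)$ is finite and $\Id-\bs J(\rho)$ is invertible.
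\item If $|\sigma|=\rho$ and $\bs U$ has a Puiseux expansion at $\sigma$, then so does $\bs Y$.
\end{enumerate}
\end{proposition}

Here and below, a \emph{Puiseux expansion} at $\sigma$ is a convergent power series in $(1-z/\sigma)^{1/s}$ for some integer $s\ge1$. The proof is in Appendix~\ref{app:nonlinear}.

\subsection{The Modulus}

To a block $B\ne z$ we attach an additive semigroup $\Sigma_B$. It is generated by $\Supp U$ if $B=\Phi(U)$, and it is $\Sigma_i$ if $B=Y_i$ belongs to a nonlinear component. With $d_B=\gcd\Sigma_B$, we have in both cases
\begin{equation}\label{eq:support}
\Supp B\subset\val B+d_B\mathbb Z .
\end{equation}

\begin{definition}\label{def:modulus}
The \emph{modulus} $q$ is the least common multiple of the $d_B$, of the valuations of the arguments of the $\Set$ blocks, and of the degrees of those of these arguments that are polynomials.
\end{definition}

The modulus is computable. Indeed, expanding series yields a positive element $p$ of $\Sigma_B$, and then $d_B$ is determined by the residues of $\Sigma_B$ modulo $p$. Residues of supports are found by iterating the system over subsets of $\mathbb Z/p\mathbb Z$, with union for addition and sumset for multiplication. For $\Sigma_i$, one adjoins the equations $\bs X=\Id+\bs J\bs X$. Finally, an expression is a polynomial exactly when it has no block other than $z$.

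\begin{example}
For $T=z^2+T^2$ and $Y=z^4(z+T)+Y^2$, the support of $Y$ contains $5$ and $6$, and yet $Y$ inherits both dominant singularities $\pm1/2$ of $T$. The period of a nonlinear component thus does not locate its dominant singularities. This is why $q$ involves all the blocks.
\end{example}

\subsection{Definability}

Let $F$ be a coordinate, and discard the equations on which it does not depend. For $r>0$, monotone convergence shows that $\bs Y(r)$ is the least solution of $\bs y=\bs H(r,\bs y)$ with entries in $[0,\infty]$. Since $F\unrhd Y_i$ for all $i$, the value $F(r)$ is finite exactly when there is a finite solution, in which the arguments of $\Seq$ and $\Cyc$ are then below $1$. So the restriction of $F$ to the positive part of its domain of convergence is defined in $\Rexp$ by a formula that can be written down from the system.

The structure $\Rexp$ is o-minimal~\cite{Wilkie}. Therefore a definable function of $r$ is eventually monotone and differentiable as $r\to\rho-$, where $\rho\le\infty$, and has a limit in $[-\infty,\infty]$; see~\cite{vdD}. Any two such functions have comparable growth. As their derivatives are definable too, l'H\^opital's rule gives, for definable $f$ and $g>0$,
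\begin{equation}\label{eq:hopital}
f=O(g)\ \text{ and }\ \lim g\in\{0,\infty\}\quad\Longrightarrow\quad \vt f=O(\vt g).
\end{equation}
We apply these facts to constructible series. Their sections need not be definable.

\section{Singular Behavior of the Blocks}\label{sec:singular}

Near a point $\sigma\neq0$ we write $Z=1-z/\sigma$ and $L=\ln(1/Z)$. In estimates on the real axis, $\sigma=\rho$ and $z=r\to\rho-$. If $\rho=\infty$, we put $Z=1/r$ and $L=\ln r$.

\begin{definition}
Let $\rho$ be finite. A series of radius at least $\rho$ is \emph{tame at $\rho$} if it is analytic at the points of $|z|=\rho$ with $z^q\ne\rho^q$, and near each of the other $q$ points is a finite sum of terms
\[Z^\alpha L^k\,h(Z^{1/s},Z^{1/s}L),\]
with $\alpha\in\mathbb C$, $k\in\mathbb N$, $s$ a positive integer and $h$ a convergent power series.
\end{definition}

Tameness is preserved by sums, products, $\vt$, and sections modulo $q$. The next statement is a version for blocks of the classification in~\cite[\S8.2]{PS}. The gap between its last two cases goes back to~\cite{FSZ}.

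\begin{proposition}\label{prop:types}
A block $B$ of finite radius $\rho$ is of one of the following types.
\begin{enumerate}
\item[(a)] $B(\rho)<\infty$, and $B$ has a Puiseux expansion at each point of $|z|=\rho$.
\item[(b)] $B=\Cyc_{\ge m}(U)$ with $U(\rho)=1$. At each point of the circle, $B$ is a multiple of $L$ plus a Puiseux expansion, and $B(r)\asymp L$.
\item[(c)] $B=\Seq(U)$ with $U(\rho)=1$. At each point, $B$ is a rational power of $Z$ times a Puiseux expansion, and $B(r)\asymp Z^{-\gamma}$ with $\gamma>0$.
\item[(d)] $B=\Set_{\ge m}(U)$ with $U(r)\asymp L$. At each point, $U=PL+Q$ with Puiseux expansions $P,Q$, and $B(r)\asymp Z^{-\gamma}$ with $\gamma>0$.
\item[(e)] $B=\Set_{\ge m}(U)$ with $U(r)\ge cL^2$.
\end{enumerate}
In types (a)--(d), $B$ is tame at $\rho$, its exponents at the point $\rho$ are real, and $\vt B(r)\ge cZ^{-\beta}$ for some $\beta>0$.
\end{proposition}

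\begin{proof}
We argue by induction along the components. An expression in earlier blocks that converges at $\rho$ involves only blocks of type (a) and blocks of larger radius. It is therefore tame at $\rho$, with Puiseux expansions. If its derivative also converges at $\rho$, then its radius exceeds $\rho$.

\emph{Nonlinear components.} Parts 1 and 5 of Proposition~\ref{prop:nonlinear} give type (a). Part 3 and the implicit function theorem give analyticity where $\sigma^q\ne\rho^q$. If $\vt B(\rho)$ were finite, part 4 would make the inputs, and then $B$, analytic at $\rho$. This contradicts Pringsheim's theorem. So the expansion of $\vt B$ at $\rho$ has a negative exponent.

\emph{Constructions with bounded argument.} Let $B=\Phi(U)$ with $U(\rho)<\infty$. This covers all $\Seq$ and $\Cyc$ blocks, for which $U(\rho)\le1$. The function $\Phi$ is analytic at $U(\sigma)$, unless it is a sequence or a cycle and $U(\sigma)=1$. That equality holds exactly when $U(\rho)=1$ and $\sigma^{d_B}=\rho^{d_B}$. At such points $1-U$ is $Z^\gamma$, with $\gamma>0$ rational, times a Puiseux expansion with positive constant term, which gives (b) or (c). If $\Phi$ is analytic at $U(\rho)$, we get (a). Then $U$ has radius $\rho$ by Pringsheim's theorem, so $\vt B=\Phi'(U)\vt U$ is unbounded.

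\emph{Sets with unbounded argument.} Suppose that (e) fails. Among the blocks of $U$ of radius $\rho$, none has type (c), (d) or (e), and no monomial contains two factors of type (b). Hence $U$ is tame and $U=PL+Q$ at each point. Let $P_0$ be the constant term of $P$; it is positive at the point $\rho$. The identity
\begin{equation}\label{eq:typed}
e^U=Z^{-P_0}\,e^{Q}\exp\bigl((P-P_0)L\bigr)
\end{equation}
proves the claims for (d), since $e^U-B$ is a polynomial in $U$.
\end{proof}

Sequences, cycles and nonlinear components have finite radius. A block $B\ne z$ of infinite radius is thus a $\Set$ block, and its argument satisfies $U(r)\ge cr\ge cL^2$.

\begin{definition}
A block is \emph{fast at $\rho$} if it has radius $\rho\le\infty$ and equals $\Set_{\ge m}(U)$ with $U(r)\ge cL^2$. A nonpolynomial expression of radius $\rho$ is \emph{fast} if it contains a block that is fast at $\rho$, and \emph{moderate} otherwise.
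\end{definition}

A block of radius at least $\rho$ that is not fast at $\rho$ lies between $c$ and $Z^{-C}$ as $r\to\rho$. A moderate expression $E$ has finite radius $\rho$, is tame there, and satisfies
\begin{equation}\label{eq:leading}
\vt E(r)\sim C_E\,Z^{-\beta}L^k,\qquad C_E>0,\quad\beta>0,\quad k\in\mathbb N.
\end{equation}

\section{Distribution in Residue Classes}\label{sec:classes}

The letter $\omega$ always denotes a $q$th root of unity. For a nonzero series $A$ with nonnegative coefficients, let $\pi_r(A)$ be the probability vector $(A\sct j(r)/A(r))_{j\in\mathbb Z/q\mathbb Z}$. Its Fourier coefficients are the quotients $A(\omega r)/A(r)$, and $\pi_r$ turns products into convolutions.

Define cosets of $\mathbb Z/q\mathbb Z$ by $\mathcal C(z)=\{1\}$ and $\mathcal C(B)=\val B+d_B\mathbb Z/q\mathbb Z$ for the other blocks. For a monomial $N$, let $\mathcal C(N)$ be the sum of the cosets of its factors. By~\eqref{eq:support}, $N\sct j=0$ when $j\notin\mathcal C(N)$. Each of the remaining classes carries a positive proportion of the mass.

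\begin{lemma}\label{lem:mixing}
Let $N$ be a monomial of radius at least $\rho\in(0,\infty]$. As $r\to\rho-$, the vector $\pi_r(N)$ converges to a vector whose support is exactly $\mathcal C(N)$. So does $\pi_r(\vt N)$, if $N$ is not constant and has no factor that is fast at $\rho$.
\end{lemma}

\begin{proof}
Supports add under convolution. By the Leibniz rule, $\pi_r(\vt N)$ is a convex combination of convolutions, with weights that are definable and hence converge. It is therefore enough to treat a block $B\ne z$.

\emph{Lower bounds for sets.} Let $B=\Set_{\ge m}(U)$. The image of $\Sigma_B$ in $\mathbb Z/q\mathbb Z$ is the subgroup $\mathcal C(B)$, so $\Supp B$ meets every class of $\mathcal C(B)$. This bounds $\pi_r(B)$ below on $\mathcal C(B)$ when $U$ is bounded. When $U$ is unbounded, $\pi_r(B)=\pi_r(e^U)+o(1)$. For $r>r_0>0$, the series $U(rz)-U(r_0z)$ has nonnegative coefficients. Thus $\pi_r(e^U)$ is the convolution of $\pi_{r_0}(e^U)$ with a probability vector on $\mathcal C(B)$, and its least entry on $\mathcal C(B)$ does not decrease with $r$. The bound passes to $\vt B$ by convolution, since
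\begin{equation}\label{eq:dset}
\vt\,\Set_{\ge m}(U)=\vt U\cdot\Set_{\ge\max(m-1,0)}(U).
\end{equation}

\emph{Lower bounds for the other blocks.} Here $\rho<\infty$. For each $k\in\Sigma_B$ we have $\vt B\succeq cz^k\vt B$, by Proposition~\ref{prop:nonlinear} or, for sequences and cycles, because $\vt B\succeq U\vt B$. Hence $(\vt B)\sct{j+k}(r)\ge c\,(\vt B)\sct j(r)$ on $[r_0,\rho)$. It follows that $(\vt B)\sct j\ge c\,\vt B$ there for every $j\in\mathcal C(B)$. Integration gives $B\sct j\ge cB$ near $\rho$.

\emph{Convergence.} We consider Fourier coefficients. If $B=\Set_{\ge m}(U)$ with $U$ unbounded, then
\begin{equation}\label{eq:fourier}
\frac{B(\omega r)}{B(r)}=\exp\Bigl(\sum_j(\omega^j-1)U\sct j(r)\Bigr)+o(1).
\end{equation}
Each $U\sct j$ is nondecreasing. The exponent converges, unless some $U\sct j$ with $\omega^j\ne1$ is unbounded, in which case the quotient tends to $0$. For any other block, the numerator and denominator of $B(\omega r)/B(r)$ have expansions in terms $Z^\alpha L^k$ with rational $\alpha$. Such a quotient converges because it is bounded. The same argument applies to $\vt B$, except in type (d), where it applies to $\vt U$ and~\eqref{eq:dset} concludes.
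\end{proof}

\begin{definition}
Let $F$ be an expression. The \emph{envelope} of the section $G=F\sct j$ is the sum $E$ of the monomials $N$ of $F$ such that $j\in\mathcal C(N)$.
\end{definition}

The envelope is constructible or zero, and
\begin{equation}\label{eq:section}
G(z)=E\sct j(z)=\frac1q\sum_\omega\omega^{-j}E(\omega z).
\end{equation}

\begin{corollary}\label{cor:envelope}
Suppose that $E$ is not a polynomial, and let $\rho$ be its radius. Then $G$ is not a polynomial and has radius $\rho$. Moreover $G(r)/E(r)$ tends to a limit $\gamma_0>0$. If $E$ is moderate, $\vt G(r)/\vt E(r)$ tends to a limit $\gamma_1>0$.
\end{corollary}

\begin{proof}
We have $G/E=\sum_N(N/E)\,\pi_r(N)_j$. The weights $N/E$ converge and add up to $1$, so Lemma~\ref{lem:mixing} gives $\gamma_0$. The limit $\gamma_1$ is obtained likewise. If $E$ is moderate, then $\vt G(r)\to\infty$ by~\eqref{eq:leading}. If $E$ is fast, then $G(r)\ge\exp(cL^2)$. The first assertion follows in both cases.
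\end{proof}

\section{Sections of Moderate Growth}\label{sec:moderate}

\begin{proposition}\label{prop:moderate}
Let $F=\sum f_nz^n$ be an expression whose section $F\sct j$ has a moderate envelope $E$ of radius $\rho$. With the notation of~\eqref{eq:leading}, put $\alpha=\beta-2$ and $c_0=q\gamma_1C_E/\Gamma(\beta)>0$. For every $K$, as $n\to\infty$ with $n\equiv j\pmod q$,
\begin{equation}\label{eq:I}
f_n=\rho^{-n}\Bigl(c_0\,n^\alpha\ln^kn+\sum_{i\ge1}c_i\,n^{\alpha_i}\ln^{k_i}n+O(n^{-K})\Bigr).
\end{equation}
The sum is finite, $c_i,\alpha_i\in\mathbb C$, $k_i\in\mathbb N$, and each of its terms is $o(n^\alpha\ln^kn)$.
\end{proposition}

\begin{proof}
Let $G=F\sct j$. By~\eqref{eq:section}, $\vt G$ is tame, so it has an expansion at $\rho$ in terms $Z^aL^b$. By Corollary~\ref{cor:envelope}, $\vt G-\gamma_1C_EZ^{-\beta}L^k=o(Z^{-\beta}L^k)$ on the real axis. The terms of largest modulus in this difference add up to $Z^aL^b\sum_\tau c_\tau e^{i\tau L}$, where $a$ is real and $\tau$ runs over finitely many real numbers. A nonzero sum $\sum c_\tau e^{i\tau L}$ has positive mean square, so it does not tend to $0$. Thus every term of the difference is $o(Z^{-\beta}L^k)$.

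Singularity analysis~\cite{FO}, \cite[Thms.~VI.2, VI.5]{FS} applies to the tame series $\vt G=\sum_{n\equiv j}nf_nz^n$. Since $\vt G(\omega z)=\omega^j\vt G(z)$, its $q$ singularities contribute equally for $n\equiv j$. The term $Z^aL^b$ contributes $\rho^{-n}$ times an expansion in the $n^{-a-1-i}\ln^{b'}n$ with $i\ge0$ and $0\le b'\le b$, whose first coefficient is $1/\Gamma(-a)$. As $\beta>0$, the first coefficient for $Z^{-\beta}L^k$ does not vanish.
\end{proof}

\section{Sections of Superpolynomial Growth}\label{sec:fast}

For a section $G$, put $\kappa_h=\vt^h\ln G$. Let $e_i(r)$ be the coefficient of $t^{2i}$ in the formal expansion of
\[\frac1{\sqrt{2\pi}}\int_{\mathbb R}\exp\Bigl(-\frac{u^2}2+\sum_{h\ge3}\frac{\kappa_h}{\kappa_2^{h/2}}\,\frac{(\mathrm iu)^h}{h!}\,t^{h-2}\Bigr)du .\]
These are the usual Edgeworth terms; for instance $e_1=\kappa_4/(8\kappa_2^2)-5\kappa_3^2/(24\kappa_2^3)$.

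\begin{proposition}\label{prop:fast}
Suppose that $G=F\sct j$ has a fast envelope $E$ of radius $\rho\le\infty$. Let $n\to\infty$ with $n\equiv j\pmod q$, and let $r\in(0,\rho)$ solve $\kappa_1(r)=n$. Then $\eta_n=\kappa_2(r)/n^2$ is $O(1/\ln n)$, we have $e_i(r)=O(\eta_n^i)$, and for every integer $K\ge1$,
\begin{equation}\label{eq:II}
f_n=\frac{q\,G(r)}{r^n\sqrt{2\pi\kappa_2(r)}}\Bigl(1+e_1(r)+\dots+e_{K-1}(r)+O(\eta_n^K)\Bigr).
\end{equation}
If instead $r$ solves $\vt\ln E(r)=n$, then
\begin{equation}\label{eq:IIfirst}
f_n\sim q\gamma_0\,\frac{E(r)}{r^n\sqrt{2\pi\,\vt^2\ln E(r)}} .
\end{equation}
\end{proposition}

The proof occupies the next four subsections. All estimates are for $r\to\rho-$, and $z=re^{\mathrm i\theta}$. A series written without an argument is evaluated at $r$.

\subsection{Scales}

For a monomial $N$ of $E$, let $S_N$ be the sum of the arguments of its factors that are fast at $\rho$, counted with multiplicity. Then $\ln N=S_N+O(L)$. Choose a monomial $M$ of $E$ such that $N=O(M)$ for all $N$, and put $S=S_M$. Since $E$ is fast, $S\ge cL^2$, and $S_N=O(S)$ for all $N$. Define
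\[x=\vt S,\qquad \ell=\frac{\vt x}x,\qquad\lambda=\frac x\ell,\qquad\theta_0=\ell^{-1}\lambda^{-2/5}.\]
Because $S$ has nonnegative coefficients and no constant term, $S\le x$ and $\ell\ge1$.

\begin{lemma}\label{lem:scales}
The following estimates hold.
\begin{enumerate}
\item $1/Z=O(x)$ and $\lambda\ge c\ln x$. If $\rho<\infty$, then $x\ge cL/Z$.
\item If $f$ is definable and $|f|\le x^C$, then $\vt^hf=O((1+|f|)\ell^h)$. In particular, $\vt^hS_N=O(\lambda\ell^h)$ for $h\ge1$.
\item If $A$ is constructible, of radius $\rho$, and $A\ge\exp(cL^2)$, then $\vt^hA=A^{1+o(1)}$. In particular, $e^{-cS}=O(\ell^{-1}\lambda^{-K})$ for all $c>0$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\rho<\infty$, rule~\eqref{eq:hopital} applied to $L^2=O(S)$ gives $x\ge cL/Z$. Then $(\ln x)/x=O(Z)$, and the same rule shows that $\vt((\ln x)/x)$ is bounded. If $\rho=\infty$, then $x\ge cr$ and $(\ln x)/x\to0$. Its derivative with respect to $\ln r$ has a limit, which must be $0$. In both cases we conclude from $\vt((\ln x)/x)=(1-\ln x)/\lambda$. In particular, $\lambda\to\infty$ and eventually $\ell\le x$.

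2. The operator $\partial=\ell^{-1}\vt$ is differentiation with respect to $\ln x$. If $f$ is bounded, the limit of $\partial f$ must be $0$. Otherwise $\ln|f|=O(\ln x)$, and~\eqref{eq:hopital} gives $\partial f=O(f)$. So $\partial f=O(1+|f|)$, and in particular $\partial\ell=O(\ell)$. The functions $g_h=\ell^{-h}\vt^hf$ satisfy $g_{h+1}=\partial g_h+hg_h\,\partial\ell/\ell$, and the claim follows by induction. It applies to $f=\vt S_N$, which is $O(x)$ by~\eqref{eq:hopital}.

3. For $\varepsilon>0$ we have $A^{-\varepsilon}=O(Z)$, so $\vt A=O(A^{1+\varepsilon})$ by~\eqref{eq:hopital}. Also $\vt A\ge A-A(0)$, so the argument can be repeated with $\vt A$. Taking $A=e^S$ gives $x=e^{o(S)}$, and both $\ell$ and $\lambda$ are at most $x$.
\end{proof}

\subsection{The Central Arc}

Call a family of smooth functions $a_r(\theta)$ on $|\theta|\le\theta_0$ \emph{flat} if, for all $h\ge0$ and $\varepsilon>0$, its $h$th derivative is $O((\ell\lambda^\varepsilon)^h)$ uniformly in $\theta$. Sums and products of flat families are flat. A flat family satisfies $a(\theta)=a(0)+o(1)$. If in addition $a(0)\ge c$, the derivatives of $\ln a$ of order $h\ge1$ obey the same bounds as those of $a$.

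We use the following criterion. Suppose that $T=T(r)\ge1$ and that, for all $h\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq:criterion}
\Re D(0)\le C-cT,\qquad D^{(h)}(\theta)=O\bigl(T(\ell\lambda^\varepsilon)^h\bigr)\quad(|\theta|\le\theta_0).
\end{equation}
Then $T^pe^D$ is flat for every $p\ge0$. Indeed $D(\theta)-D(0)=o(T)$, so the $h$th derivative of $T^pe^D$ is $O(T^{p+h}e^{-cT/2}(\ell\lambda^\varepsilon)^h)$.

The next lemma shows that the single phase $S$ serves for all monomials and all $q$ directions.

\begin{lemma}\label{lem:major}
For every monomial $N$ of $E$ and every $\omega$, the family $N(\omega z)\big/\bigl(M(r)e^{S(z)-S(r)}\bigr)$ is flat.
\end{lemma}

\begin{proof}
\emph{One factor.} If a factor $B$ of $N$ is not fast at $\rho$, then $c\le B\le x^C$. By Lemma~\ref{lem:scales}, $|\vt^hB(\omega z)|\le\vt^hB(r)=O(B\ell^h)$. So $B(\omega z)/B(r)$ is flat.

A fast factor has the form $B=e^W-P(W)$, with $P$ a polynomial and $W=\sum w_nz^n$. For $I\subset\mathbb N$, let $W_I$ be the sum of the terms of $W$ with index in $I$. Split this sum at $n=\ell\lambda^\varepsilon$ and take an integer $p\ge\max(h,1/\varepsilon)$. Since $\vt^pW=O(\lambda\ell^p)$, we get
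\begin{equation}\label{eq:subseries}
\vt^hW_I\le(\ell\lambda^\varepsilon)^hW_I+(\ell\lambda^\varepsilon)^{h-p}\,\vt^pW=O\bigl((1+W_I)(\ell\lambda^\varepsilon)^h\bigr).
\end{equation}
With $I=\{n:\omega^n\ne1\}$, this proves~\eqref{eq:criterion} for $D=W(\omega z)-W(z)$ and $T=1+W_I(r)$. With $I=\mathbb N$, it proves~\eqref{eq:criterion} for $D=-W(z)$ and $T=1+W(r)$, and shows that $W(\omega z)/T$ is flat. Hence both terms of
\[B(\omega z)e^{-W(z)}=e^{W(\omega z)-W(z)}-P(W(\omega z))\,e^{-W(z)}\]
are flat. Moreover $B(r)e^{-W(r)}\to1$.

\emph{One monomial.} Multiplying the factors gives
\begin{equation}\label{eq:onemonomial}
N(\omega z)=N(r)\,e^{S_N(z)-S_N(r)}\,a_{N,\omega}(\theta)
\end{equation}
with $a_{N,\omega}$ flat. Since $a_{N,1}(0)=1$, taking logarithms shows that
\begin{equation}\label{eq:logamp}
\vt^h(\ln N-S_N)(r)=O\bigl((\ell\lambda^\varepsilon)^h\bigr),\qquad h\ge1.
\end{equation}

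\emph{Comparison with $M$.} Put $Q=S_N-S$, $\mu=\ln(N(r)/M(r))$ and $T=1+|\mu|$. The function $\mu$ is definable, bounded above, and $O(x)$. Lemma~\ref{lem:scales} gives $\vt^h\mu=O(T\ell^h)$. Together with~\eqref{eq:logamp} for $N$ and $M$, this yields
\[\vt^hQ(r)=O\bigl(T(\ell\lambda^\varepsilon)^h\bigr),\qquad h\ge1.\]
The bound extends to $\vt^hQ(z)$ for $|\theta|\le\theta_0$ by Taylor's formula with three terms. Indeed the remainder is at most $\theta_0^3\,\vt^{h+3}(S_N+S)(r)=O(\ell^h\lambda^{-1/5})$. So~\eqref{eq:criterion} holds for $D=\mu+Q(z)-Q(r)$. The family in the statement is $e^Da_{N,\omega}$ by~\eqref{eq:onemonomial}.
\end{proof}

\subsection{The Remaining Arcs}

Let $\varphi=\varphi(\theta)$ be the distance from $\theta$ to $(2\pi/q)\mathbb Z$, and $\|t\|$ the distance from $t$ to $2\pi\mathbb Z$. If $p$ divides $q$, then $\|p\theta\|\ge\varphi$. As in~\cite{Baez}, we bound an integral rather than a maximum.

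\begin{lemma}\label{lem:minor}
For every monomial $N$ of $E$ and every $K$,
\[\int_{|\theta|\le\pi,\ \varphi\ge\theta_0}|N(re^{\mathrm i\theta})|\,d\theta=O\bigl(M(r)\,\ell^{-1}\lambda^{-K}\bigr).\]
\end{lemma}

\begin{proof}
If $S_N=o(S)$, then $N/M\le e^{-S/2}$, and Lemma~\ref{lem:scales} concludes. Otherwise $N$ has a fast factor $B$ whose argument $W=\sum w_nz^n$ satisfies $W\asymp S$. Then $\vt W\asymp x$ and $\vt^2W\asymp x\ell$ by~\eqref{eq:hopital}. We have
\[\frac{|N(z)|}{N(r)}\le\frac{|B(z)|}{B(r)}=O\bigl(e^{-\Delta}+e^{-cS}\bigr),\qquad\Delta=\sum_nw_nr^n(1-\cos n\theta).\]
It remains to bound the integral of $e^{-\Delta}$. There are three cases.

\emph{$W$ is a polynomial.} Its degree $p$ divides $q$. Here $\ell\asymp1$ and $\lambda\asymp r^p$. The leading term alone gives $\Delta\ge c\lambda\varphi^2\ge c\lambda^{1/5}$, which suffices.

\emph{$W$ is fast.} By Lemma~\ref{lem:scales}, $\ell=W^{o(1)}$ and $\lambda=W^{1+o(1)}$. Let $V=\sum v_nz^n$ be a monomial of $W$ with $V\asymp W$. It grows faster than any power of $1/Z$, so it has a $\Set$ factor. The valuation $p$ of the argument of that factor divides $q$. From~\eqref{eq:dset} we get $\vt V\succeq cz^pV$, that is,
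\[(n+p)\,v_{n+p}\ge c\,v_n .\]
Let $n_1=2\vt V/V=W^{o(1)}$. Markov's inequality gives $\sum_{n\le n_1}v_nr^n\ge V/2$. Furthermore $(1-\cos n\theta)+(1-\cos(n+p)\theta)\ge c\|p\theta\|^2$. Pairing the indices $n$ and $n+p$, we obtain for $\varphi\ge\theta_0$
\[\Delta\ge c\,\varphi^2\,\frac V{n_1+p}\ge W^{1/5-o(1)}\ge\lambda^{1/6}.\]
This suffices, since $\ell\le\lambda$.

\emph{$W$ is moderate.} Then $\rho<\infty$ and $x\asymp\vt W\asymp Z^{-\beta}L^k$. Hence $\ell\asymp1/Z$ and $\lambda\asymp\ell^{\beta-1}\ln^k\ell$. Since $x\ge cL/Z$, either $\beta>1$, or $\beta=1$ and $k\ge1$. Take a monomial $V$ of $W$ with $\vt V\asymp\vt W$, and a class $j'\in\mathcal C(V)$. Proposition~\ref{prop:moderate}, applied to $W\sct{j'}$, gives
\[w_nr^n\ge c\,n^{\beta-2}\ln^k\ell\qquad\text{for }n\equiv j'\ (\mathrm{mod}\ q),\quad\sqrt\ell\le n\le2\ell.\]
For $m\ge2$, the geometric sum satisfies $m-|\sum_{h<m}e^{\mathrm iht}|\ge cm\min(1,m^2\|t\|^2)$. Take $t=q\theta$. For $\sqrt\ell\le H\le\ell$, the indices $n\in[H,2H)$ then contribute at least
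\begin{equation}\label{eq:dyadic}
c\,H^{\beta-1}\ln^k\ell\cdot\min(1,H^2\varphi^2)
\end{equation}
to $\Delta$. The choice $H=\ell$ gives $\Delta\ge c\lambda^{1/5}$ for $\varphi\ge\theta_0$.

If $\beta>1$, this suffices, because $\ell$ is bounded by a power of $\lambda$. If $\beta=1$, it still handles the range $\varphi\le2/\ell$, whose length is $O(1/\ell)$. For $\varphi\ge2/\ell$, we add~\eqref{eq:dyadic} over the values $H=\ell,\ell/2,\ell/4,\dots$ that are at least $\max(\sqrt\ell,1/\varphi)$. This gives $\Delta\ge c\lambda\ln(\ell\varphi)$, and
\[\int_{2/\ell}^\infty(\ell\varphi)^{-c\lambda}\,d\varphi=O(\ell^{-1}2^{-c\lambda}).\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fast}}

By~\eqref{eq:section} and Lemma~\ref{lem:major}, $G(z)=M(r)e^{S(z)-S(r)}a(\theta)$ with $a$ flat. Corollary~\ref{cor:envelope} gives $a(0)=G/M\ge c$. So $G$ does not vanish on the central arc, and there
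\begin{equation}\label{eq:cumulants}
\vt^h\ln G(z)=\vt^hS(z)+O\bigl((\ell\lambda^\varepsilon)^h\bigr)=O(\lambda\ell^h),\qquad h\ge1.
\end{equation}
The same holds with $E$ in place of $G$. In particular $\kappa_1\sim\lambda\ell=x$, $\kappa_2\sim\lambda\ell^2$ and $\kappa_h/\kappa_2^{h/2}=O(\lambda^{1-h/2})$. The functions $\kappa_1$ and $\vt\ln E$ increase to infinity. Each of the two saddle-point equations therefore has a unique solution for large $n$, and it tends to $\rho$. At these solutions $n\sim x$, so $\eta_n\sim1/\lambda=O(1/\ln n)$ and $e_i=O(\eta_n^i)$.

For $n\equiv j$, the integrand in Cauchy's formula has period $2\pi/q$. With Lemma~\ref{lem:minor} we obtain
\[\frac{f_nr^n}{G(r)}=\frac q{2\pi}\int_{-\theta_0}^{\theta_0}\frac{G(re^{\mathrm i\theta})}{G(r)}e^{-\mathrm in\theta}\,d\theta+O\bigl(\kappa_2^{-1/2}\lambda^{-K}\bigr).\]
Substitute $\theta=u/\sqrt{\kappa_2}$, so that the range becomes $|u|\le(1+o(1))\lambda^{1/10}$. By~\eqref{eq:cumulants}, the logarithm of the integrand is
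\[\mathrm iu\,\frac{\kappa_1-n}{\sqrt{\kappa_2}}-\frac{u^2}2+\sum_{h=3}^{2K+1}\frac{\kappa_h}{\kappa_2^{h/2}}\frac{(\mathrm iu)^h}{h!}+O\bigl(\lambda^{-K}|u|^{2K+2}\bigr).\]
The terms after $-u^2/2$ are $O(\lambda^{-1/5})$ on the whole range.

Suppose that $\kappa_1(r)=n$. Expand the exponential of these terms, give the term of index $h$ the weight $h-2$, and discard the products of weight at least $2K$. The error in the integrand is $O(\lambda^{-K}(1+|u|)^Ce^{-u^2/2})$. Extending the integral to $\mathbb R$ costs less than any power of $1/\lambda$. The products of odd weight are odd in $u$ and integrate to $0$, and those of weight $2i$ give $e_i$. This proves~\eqref{eq:II}.

Suppose instead that $\vt\ln E(r)=n$. Then~\eqref{eq:cumulants} for $G$ and $E$ gives $\kappa_1-n=O(\ell\lambda^\varepsilon)=o(\sqrt{\kappa_2})$ and $\kappa_2\sim\vt^2\ln E$. The integral in $u$ tends to $\sqrt{2\pi}$ by dominated convergence, and $G\sim\gamma_0E$. This proves~\eqref{eq:IIfirst}.\qed

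\subsection{Examples}

\begin{example}\label{ex:periodic}
For $F=\exp(z+z^3/(1-z^3))$, the modulus is $3$ and every envelope is $F$. Since $F(\omega r)/F(r)\to e^{\omega-1}$, the constant in~\eqref{eq:IIfirst} is
\[q\gamma_0=1+2e^{-3/2}\cos\Bigl(\frac{\sqrt3}2-\frac{2\pi n}3\Bigr).\]
Hayman's formula for $F$ is off by this factor, although all coefficients of $F$ are positive.
\end{example}

\begin{example}
For $F=\exp(\ln^2\frac1{1-z})$, called the bicycle park in~\cite{PS}, we have $q\gamma_0=1$. Let $we^w=n/2$. At the saddle point, $\ln F=w^2+o(1)$, $-n\ln r=2w+o(1)$ and $\vt^2\ln F\sim2we^{2w}$. Thus
\[f_n\sim\frac{e^{w^2+w}}{2\sqrt{\pi w}},\]
in agreement with~\cite{RZ}. Formula~\eqref{eq:II} refines this to any order in $1/\ln n$.
\end{example}

\section{Asymptotic Behavior}\label{sec:main}

We can now state the main result. To compute a constant means to compute it to any requested precision.

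\begin{theorem}\label{thm:main}
Let $F=\sum f_nz^n$ be constructible, and let $q$ be the modulus of its system. For each $j$, as $n\to\infty$ with $n\equiv j\pmod q$, one of the following holds:
\begin{enumerate}
\item[(0)] $f_n=0$ for large $n$;
\item[(I)] $f_n$ has the complete expansion~\eqref{eq:I}, with $c_0>0$;
\item[(II)] $f_n$ has the complete expansion~\eqref{eq:II} and the equivalent~\eqref{eq:IIfirst}.
\end{enumerate}
The modulus, the envelopes, the classes in case (0), and the radius of each section can be computed without any hypothesis.

With an oracle for the theory of $\Rexp$, one can decide between (I) and (II), compute $(c_0,\alpha,k)$ or $\gamma_0$, and compute the expansion to any order. The oracle can be dispensed with if Schanuel's conjecture holds, or if the system has no sets and no cycles.
\end{theorem}

In case (I), the algorithm lists the terms of the expansion with computable coefficients and exponents. It does not decide which of the subdominant terms vanish or cancel.

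\begin{proof}
The envelope $E$ of $F\sct j$ is a polynomial, moderate, or fast. The three cases follow from Propositions~\ref{prop:moderate} and~\ref{prop:fast}. The modulus and the envelopes are obtained by the finite computations of Sections~\ref{sec:systems} and~\ref{sec:classes}, and case (0) occurs exactly when $E$ has no block other than $z$. For the other classes, we keep only the equations on which $E$ depends.

\emph{The radius.} By Corollary~\ref{cor:envelope} we need the radius $\rho$ of $E$. It is infinite exactly when all remaining blocks are $z$ or $\Set$ blocks. Otherwise we search, in parallel over all positive rationals $r$, for two kinds of certificate.

A lower certificate is a rational vector $\bs y\ge\bs 0$ in the domain of convergence of $\bs H$ such that $\bs H(r,\bs y)<\bs y$; such inequalities are used in~\cite{BBD} to tune random samplers. It can be verified numerically, and it implies $r\le\rho$ because it bounds the iteration from $\bs0$. If $r<\rho$, the Jacobian matrix $\bs J$ of the whole system at $(r,\bs Y(r))$ is block triangular, with spectral radius below $1$ by Proposition~\ref{prop:nonlinear}. For small $\varepsilon>0$, the vector $\bs y=\bs Y(r)+\varepsilon(\Id-\bs J)^{-1}\bs1$ satisfies $\bs H(r,\bs y)=\bs y-\varepsilon\bs1+O(\varepsilon^2)$. A nearby rational vector is then a certificate.

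An upper certificate is a partial sum at $r$ of the argument of a $\Seq$ or $\Cyc$ block that exceeds $1$, or a partial sum of a nonlinear coordinate $Y_i$ that exceeds $r^{-p}/c$. Here $Y_i\succeq cz^pY_i^2$, with $c$ and $p$ computed as in Appendix~\ref{app:nonlinear}. Either certificate implies $r\ge\rho$. If $r>\rho$, consider the first block whose radius $\rho'$ is less than $r$. It is not a $\Set$ block, which has the radius of its argument. If it is a nonlinear coordinate, it diverges at $r$. If it is a sequence or a cycle, its argument equals $1$ at $\rho'$ and exceeds $1$ at $r$. So a certificate exists. The search thus encloses $\rho$ in arbitrarily short intervals.

\emph{Types.} With the oracle we can compare definable real numbers, and hence approximate them. The radii of the blocks and their types in Proposition~\ref{prop:types} are given by first-order formulas. This separates (I) from (II). In~\eqref{eq:leading}, $\beta=\lim(\ln\vt E)/L$ is definable, $k$ is found by testing $0,1,2,\dots$, and then $C_E$ is definable.

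\emph{Local expansions.} Let $\rho<\infty$ and $\sigma^q=\rho^q$. We compute, in order, truncated expansions at $\sigma$ of the blocks $B$ that are not fast at $\rho$. If $B(\rho)<\infty$, the value $B(\sigma)$ is computable, because the tails of its series are bounded by those at $\rho$. For type (d) we use~\eqref{eq:typed}.

For another block with $\sigma^{d_B}=\rho^{d_B}$, relation~\eqref{eq:support} reduces the problem to $\sigma=\rho$. There the terms are found one at a time. We ask whether the remainder is $O(Z^K)$. If it is not, we search among $L$ and the rational powers of $Z$ for its order, and the coefficient is a definable limit. This stops, as only finitely many terms precede $Z^K$.

If $\sigma^{d_B}\neq\rho^{d_B}$, then near $\sigma$ the block is an analytic function of its argument or its inputs. The Taylor coefficients of this function are computable. For a nonlinear component they involve the inverse of $\Id-\bs J(\sigma)$, which exists by Proposition~\ref{prop:nonlinear}. Composition gives the expansion of $B$. No equality between complex numbers has to be decided.

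\emph{The constants $\gamma_0$ and $\gamma_1$.} By the proofs in Section~\ref{sec:classes}, these are explicit combinations of definable weights and limits of Fourier coefficients. For a bounded quotient of expansions with rational exponents, the limit is the ratio of the coefficients of the term that leads in the denominator. The exponential in~\eqref{eq:fourier} is the product of the $\exp(N(\omega r)-N(r))$ over the monomials $N$ of $U$. If $N$ is bounded, the limit of this factor is given by values already computed. If $N$ is unbounded, the factor is $1$ when $\omega^j=1$ for all $j\in\mathcal C(N)$, and otherwise it tends to $0$ by Lemma~\ref{lem:mixing}.

\emph{Output.} In case (I), the local expansions are transferred term by term. The coefficients in the expansion of $[z^n]Z^aL^b$ are explicit entire functions of $a$, so no further decision is needed. In case (II), formula~\eqref{eq:II} is explicit in the system for $E$, through~\eqref{eq:section}.

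Schanuel's conjecture implies that the theory of $\Rexp$ is decidable~\cite{MW}. Without sets and cycles, all blocks are algebraic and all exponents are rational. The exponents can then be found by search, and Tarski's procedure answers every question above.
\end{proof}

\begin{corollary}\label{cor:ratio}
Let $\sum f_nz^n$ and $\sum g_nz^n$ be constructible. There is a computable $q$ such that, in each class modulo $q$, either $g_n$ is eventually $0$, or $f_n/g_n$ has a limit in $[0,\infty]$. With the oracle, these limits can be computed, and one can decide whether $f_n=O(g_n)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Take a common multiple of the two moduli. In a class where neither sequence is eventually zero, each is equivalent, by~\eqref{eq:I} or~\eqref{eq:IIfirst}, to a computable positive constant times a definable function of $n$. The quotient of these two functions has a limit, which the oracle computes and compares with $0$ and $\infty$.
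\end{proof}

\section{Necessity of the Oracle}\label{sec:hard}

The \emph{exponent problem} takes as input a constructive system that uses only $1$, $z$, sums, products, $\Seq$, $\Set_{\ge2}$ and $\Cyc_{\ge2}$. One coordinate is known to satisfy $f_n\sim c\rho^{-n}n^\alpha$ with $c>0$ and $\alpha\in\{0,1\}$. The task is to find $\alpha$.

\begin{theorem}\label{thm:hard}
The exponent problem can be solved by an algorithm if and only if the theory of $\Rexp$ is decidable.
\end{theorem}

The decidability of this theory is a question of Tarski. It is equivalent to the weak Schanuel conjecture of~\cite{MW}; see~\cite{BG} for a recent account. The theorem rests on the fact that positive systems can simulate arbitrary exponential equations near a nonsingular solution.

\begin{proposition}\label{prop:encoding}
Let $f_1,\dots,f_m,g\in\mathbb Z[x_1,\dots,x_m,e^{x_1},\dots,e^{x_m}]$. Let $\bs a\in\mathbb R^m$ be a zero of $\bs f=(f_1,\dots,f_m)$ with invertible Jacobian matrix, given by a program that approximates it. One can compute an integer $D\ge1$ and a system of the above kind with a coordinate $U$ of valuation $1$ and radius greater than $1/D$, such that $U(1/D)-1$ has the sign of $g(\bs a)$.
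\end{proposition}

The construction is in Appendix~\ref{app:encoding}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
One direction is contained in Theorem~\ref{thm:main}. For the other we use two unconditional results. First, the theory of $\Rexp$ is axiomatized by a recursive set of sentences together with its existential sentences~\cite{MW}. Second, if $g\in\mathbb Z[\bs x,e^{\bs x}]$ has a real zero, then one of its zeros is a nonsingular zero of a square system $\bs f$ over the same ring~\cite[Thm.~5.1]{Wilkie}.

Assume that the exponent problem is solvable. Given $\bs f,g,\bs a$ as in Proposition~\ref{prop:encoding}, consider
\[F=\Seq(Dz)\,\Seq(U).\]
It is meromorphic in a disk of radius greater than $1/D$. Since $\val U=1$, it has a single dominant pole. This pole is double if $U(1/D)=1$ and simple otherwise. So we can decide whether $g(\bs a)=0$.

Every existential sentence is effectively equivalent to one of the form $\exists\bs x\ g(\bs x)=0$. All nonsingular zeros of all square systems can be listed, by searching for rational starting points that satisfy the Newton--Kantorovich criterion. Testing $g$ at each of them succeeds eventually if and only if the sentence is true. The true existential sentences are thus recursively enumerable. The theory is complete and has a recursively enumerable set of axioms, so it is decidable.
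\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} gives the asymptotic behavior of every labeled class that can be specified as in Definition~\ref{def:system}. Three questions remain.

\paragraph{Cardinality constraints}
The reduction in Theorem~\ref{thm:hard} uses $\Set_{\ge2}$ and $\Cyc_{\ge2}$, whose derivatives are small near the origin. We do not know whether the equivalence holds for the unconstrained constructions alone.

\paragraph{Explicit scales and cost}
The expansion~\eqref{eq:II} is expressed through the saddle point. Rewriting it in a scale of explicit functions of $n$, when one exists, is a separate problem~\cite{SS}. We have given no complexity bound and no implementation. Expanding into monomials can take exponential time, and the radius is better computed in practice by the Newton iterations of~\cite{PS}.

\paragraph{Unlabeled structures}
P\'olya operators involve infinitely many series $U(z^k)$. This breaks the argument for definability and may create a natural boundary, so our proofs do not cover unlabeled sets and cycles.

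\appendix

\section{Proof of Proposition~\ref{prop:nonlinear}: Nonlinear Components}\label{app:nonlinear}

The boundedness argument and the use of the Perron vector follow Bell, Burris and Yeats~\cite{BBY06,BBY10}. The use of Wielandt's theorem follows~\cite[\S6]{PS}.

Suppose that a variable $V$ occurs in the equation of $Y_i$. Keep one term of the right-hand side that contains $V$, and replace each of its other factors by its first nonzero term. This shows that $Y_i\unrhd V$, with computable constants. By strong connectivity, $Y_i\unrhd V$ for every coordinate and every input $V$. By nonlinearity, some equation has a term of degree at least two in $\bs Y$. The same argument then gives $Y_i\unrhd Y_i^2$ for all $i$, and an entry $J_{kl}$ such that $J_{kl}\unrhd Y_i$ for all $i$.

\paragraph{Part 1}
The coordinates have a common radius $\rho$. If one of them were constant, all coordinates and inputs would be constant, and $\bs J=\bs J(0)$ would be both irreducible and nilpotent, which is impossible. From $Y_i\succeq cz^pY_i^2$ we get $Y_i(r)\le r^{-p}/c$ for $0<r<\rho$. So $\rho$, $\bs Y(\rho)$ and $\bs U(\rho)$ are finite. The arguments of sequences and cycles in the component are then less than $1$ at $\rho$, which gives the analyticity of $\bs H$.

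\paragraph{Part 2}
The set $\Sigma_i$ is the union of the supports of the $(\bs J^a)_{ii}$, $a\ge0$. Concatenating closed walks shows that it is closed under addition. For $a\ge1$ these entries vanish at $0$ by nilpotence, and they are not all zero, so $d_i\ge1$. A closed walk from $i$ through the edge $(k,l)$ gives $(\bs J^a)_{ii}\unrhd Y_i$. Hence a translate of $\Supp Y_i$ lies in $d_i\mathbb Z$. Differentiating the system gives
\begin{equation}\label{eq:diff}
\vt\bs Y=\bs J\,\vt\bs Y+\bs b,\qquad\bs b=\frac{\partial\bs H}{\partial\bs U}\,\vt\bs U\succeq\bs0 .
\end{equation}
Thus $\vt\bs Y\succeq\bs J^a\vt\bs Y$ for all $a$, and in particular $\vt Y_i\succeq(\bs J^a)_{ii}\,\vt Y_i$.

\paragraph{Parts 3 and 4}
We have $\bs b\ne\bs0$, since $\vt\bs Y\neq\bs0$ and $\Id-\bs J(0)$ is invertible. Let $\Lambda(r)$ be the spectral radius of $\bs J(r)$, with positive left eigenvector $\bs v$. Whenever $\vt\bs Y(r)$ is finite, \eqref{eq:diff} gives
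\[(1-\Lambda(r))\,\bs v\cdot\vt\bs Y(r)=\bs v\cdot\bs b(r)>0.\]
So $\Lambda(r)<1$ for $0<r<\rho$, and $\Lambda(\rho)\le1$. If some $\vt Y_i(\rho)$ is finite, the relations $Y_i\unrhd V$ make $\vt\bs Y(\rho)$ and $\vt\bs U(\rho)$ finite. Then $\Lambda(\rho)<1$, which is part 4.

Suppose that $1$ is an eigenvalue of $\bs J(\sigma)$. The entries of this matrix are bounded in modulus by those of $\bs J(|\sigma|)$, so $|\sigma|=\rho$ and $\Lambda(\rho)=1$. By Wielandt's theorem~\cite[\S XIII.2]{Gantmacher}, $\bs J(\sigma)$ is then conjugate to $\bs J(\rho)$ by a diagonal matrix. Each series $(\bs J^a)_{ii}$ therefore takes the same value at $\sigma$ and at $\rho$. Its coefficients are nonnegative, so $(\sigma/\rho)^k=1$ for all $k\in\Sigma_i$. This is part 3.

\paragraph{Part 5}
Choose $s$ so that the inputs are analytic functions $\bs u(t)$ of $t=Z^{1/s}$. Let $X$ be the analytic set $\bs y=\bs H(\bs u(t),\bs y)$ near $(0,\bs Y(\sigma))$. The arc $(t,\bs Y(\sigma(1-t^s)))$, for small $t>0$, lies in $X$ and tends to that point. By part 3, $X$ is a smooth curve near each point of the arc.

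The germ of $X$ has finitely many irreducible components, each of pure dimension, and distinct one-dimensional components meet only at the base point~\cite[\S\S5--6]{Chirka}. An initial part of the arc thus lies on a single irreducible curve, on which $t$ is not constant. This curve has an analytic parametrization $t=\tau^e$, $\bs y=\bs y(\tau)$. For some root of unity $\zeta$, we get $\bs Y(z)=\bs y(\zeta Z^{1/(se)})$ along the arc. By the identity theorem, this holds in the disk near $\sigma$.\qed

\section{Proof of Proposition~\ref{prop:encoding}: Positive Encoding}\label{app:encoding}

We represent each signed quantity by two positive ones. This is a familiar device for monotone systems; see for instance~\cite{EY}. What has to be added is a way to change the sign of an exponential term, and we do this by exchanging a set for a cycle.

Replace $x_i$ by $x_i-x_0$, add an equation that sets $x_0$ equal to a large integer, and clear the powers of $e^{x_0}$. We may thus assume $\bs a>\bs0$. We now regard $\bs f$ and $g$ as polynomials in two vector arguments, so that $\bs f(\bs a,e^{\bs a})=\bs0$. Operations on vectors are coordinatewise.

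\paragraph{A relation between sets and cycles}
For an integer $\nu\ge1$, put
\begin{align*}
A(\bs x)&=\nu^3\Set_{\ge2}(\bs x/\nu^2),& X(\bs x,\bs s)&=\bigl(1+(\bs x+\bs s/\nu)/\nu^2\bigr)^{\nu^2},\\
B(\bs x)&=\nu^3\Cyc_{\ge2}(\bs x/\nu^2),& \Pi(\bs x,\bs s,\bs t)&=(\bs x+\bs s/\nu)(\bs x-\bs t/\nu)/\nu .
\end{align*}
Define $\bs s^*$ and $\bs t^*$ by
\[e^{\bs a/\nu^2}=1+(\bs a+\bs s^*/\nu)/\nu^2,\qquad e^{-\bs a/\nu^2}=1-(\bs a-\bs t^*/\nu)/\nu^2 .\]
Both are $O(1/\nu)$. At the point $\bs u^*=(\bs a,\bs s^*,\bs t^*)$, the variables $\bs u=(\bs x,\bs s,\bs t)$ satisfy
\[X=e^{\bs x},\qquad\bs s=A(\bs x),\qquad\bs t=B(\bs x-\bs t/\nu),\qquad\bs s+\bs t=\Pi .\]
The last identity says that the product of the two exponentials is $1$.

\paragraph{Doubling the variables}
Take a rational point $\bs u^0=(\bs x^0,\bs s^0,\bs t^0)$, a rational $\eta>0$ and a rational matrix $\bs R$. Put $\bs\delta=\bs u-\bs u^0$ and $\bs y^\pm=\eta\pm\bs\delta$. At $\bs u^*$ we have
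\begin{equation}\label{eq:doubled}
\begin{gathered}
\bs y_x^\pm=\eta\pm\bigl(\bs\delta_x-\bs R\bs f(\bs x,X)\bigr),\\
\bs y_s^+=\eta-\bs s^0+A(\bs x),\qquad\bs y_s^-=\eta+\bs s^0-\Pi+B(\bs x-\bs t/\nu),\\
\bs y_t^+=\eta-\bs t^0+B(\bs x-\bs t/\nu),\qquad\bs y_t^-=\eta+\bs t^0-\Pi+A(\bs x).
\end{gathered}
\end{equation}
We write the arguments of $A$ and $B$ as
\begin{equation}\label{eq:arguments}
\bs x=(\bs x^0-\eta)+\bs y_x^+,\qquad\bs x-\frac{\bs t}\nu=\Bigl(\bs x^0-\eta-\frac{\bs t^0+\eta}\nu\Bigr)+\bs y_x^++\frac{\bs y_t^-}\nu .
\end{equation}
Each scalar right-hand side in~\eqref{eq:doubled} has the form $\eta+\Psi(\bs\delta)+T$. Here $\Psi=\sum\psi_{\bs k}\bs\delta^{\bs k}$ is a polynomial with rational coefficients, and $T$ is $0$ or a coordinate of $A$ or $B$. Let $\|\Psi\|=\sum|\psi_{\bs k}|(2\eta)^{|\bs k|}$ and $\bs b=(2\eta,\dots,2\eta)$. We require that:
\begin{enumerate}
\item[(i)] $\|\Psi\|<\eta/4$ for every $\Psi$;
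\item[(ii)] the constant terms in~\eqref{eq:arguments} are positive, and at $\bs y=\bs b$ each $T$ converges and is less than $\eta/4$;
\item[(iii)] $|\bs u^*-\bs u^0|_\infty<\eta$.
\end{enumerate}

These conditions can be met. Choose $\bs R$ so that the linear part of $\bs\delta_x-\bs R\bs f(\bs a+\bs\delta_x,e^{\bs a+\bs\delta_x})$ has absolute row sums below $1/16$. The coordinates of this entire map vanish at $\bs0$, so their norm is at most $\eta/8+O(\eta^2)$. Fix $\eta<\min a_i/2$ so that this is below $\eta/5$. Now let $\nu\to\infty$ with $|\bs u^0-\bs u^*|_\infty<1/\nu$. The polynomials $\Psi$ of the first line of~\eqref{eq:doubled} converge, up to sign, to these coordinates, and the others converge to $0$. The convergence is locally uniform in $\bs\delta\in\mathbb C^{3m}$, hence also in norm by Cauchy's inequalities. Finally $T=O(1/\nu)$ at $\bs b$. As (i)--(iii) are strict inequalities between computable numbers, suitable parameters are found by search.

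\paragraph{Positive coefficients}
For any indices $i_1,\dots,i_k$ with $k\ge1$, not necessarily distinct,
\begin{equation}\label{eq:signs}
\eta^k\pm\delta_{i_1}\cdots\delta_{i_k}=2^{1-k}\sum_{\epsilon_1\cdots\epsilon_k=\pm1}y_{i_1}^{\epsilon_1}\cdots y_{i_k}^{\epsilon_k},
\end{equation}
where the $\epsilon_l$ are signs. Apply this to the last sum in
\[\eta+\Psi=\Bigl(\eta+\psi_{\bs0}-\sum_{\bs k\ne\bs0}|\psi_{\bs k}|\eta^{|\bs k|}\Bigr)+\sum_{\bs k\ne\bs0}|\psi_{\bs k}|\bigl(\eta^{|\bs k|}+\operatorname{sgn}(\psi_{\bs k})\,\bs\delta^{\bs k}\bigr).\]
The result is a polynomial in $\bs y$ with nonnegative coefficients and a positive constant term. Its value at $\bs b$ is at most $\eta+\|\Psi\|$.

In this way~\eqref{eq:doubled} becomes a system $\bs y=\bs H(\bs y)$ with nonnegative coefficients, in $6m$ independent variables. It satisfies $\bs H(\bs b)<\bs b$, and by (iii) the point $\bs u^*$ provides a solution $\bs y^*$ with $\bs0<\bs y^*<\bs b$. Let $\bs J$ be the Jacobian matrix at $\bs y^*$. Convexity along nonnegative directions gives
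\[\bs J(\bs b-\bs y^*)\le\bs H(\bs b)-\bs y^*<\bs b-\bs y^*,\]
so the spectral radius of $\bs J$ is below $1$. The least nonnegative solution $\bs y$ satisfies $\bs0\le\bs y^*-\bs y\le\bs J(\bs y^*-\bs y)$. Hence $\bs y=\bs y^*$.

\paragraph{The specification}
Multiply every right-hand side, and every argument of a set or a cycle, by $z$. The resulting system is constructive. The vector $\bs b$ still bounds its iteration for $z$ slightly larger than $1$. So its solution has radius greater than $1$, and equals $\bs y^*$ at $z=1$.

Take a rational $\varepsilon>0$ with $\varepsilon\|g(\bs x,X)\|<1$. Using~\eqref{eq:signs}, write $1+\varepsilon g(\bs x,X)$ as a polynomial $P(\bs y)$ with nonnegative coefficients and a positive constant term. The series $U=zP(\bs Y(z))$ has valuation $1$, and $U(1)=1+\varepsilon g(\bs a,e^{\bs a})$. Every rational coefficient of the system is now attached to a factor $z$. Replacing $z$ by $Dz$, for a common denominator $D$, turns them all into nonnegative integers, which are obtained by repeated sums.\qed

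\end{document}
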